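\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usetikzlibrary{automata}
\usepackage{mdframed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}

\title{Positional Determinacy with Colored Vertices:\\ a Short Proof of the $1$-to-$2$-Player Lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2026, Berthon and Le Roux showed that three properties of a prefix-independent objective over finitely many colors coincide:
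\begin{itemize}[nosep]
  \item positional determinacy on vertex-colored one-player games;
  \item positional determinacy on vertex-colored two-player games;
  \item being a parity objective on ordered pairs of consecutive colors.
\end{itemize}
We give a short proof of their theorem. It rests on one lemma: for such an objective, every non-empty set of pairs contains a pair such that all cycles through it, within the set, have the same winner. Removing such pairs one at a time lists the priorities from the top down. The proof needs no ordering of cycles, no Muller condition and no Zielonka tree. The same lemma also gives a short proof of the Colcombet--Niwi\'nski theorem on edge-colored games.
\end{abstract}

\section{Introduction}

\textbf{Context: }In a game on a graph, two players, Eve and Adam, move a token forever along the edges. The token reads an infinite word of colors, and Eve wins if this word belongs to a set $W$, the objective. The simplest strategies are the positional ones, which look only at the current vertex. They suffice for both players in parity games~\cite{EJ91,Mos91,Zie98}, and one may ask which other objectives have this property.

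For prefix-independent objectives, the answer depends on where the colors are placed. If they are on the edges, Colcombet and Niwi\'nski~\cite{CN06} showed that parity objectives are the only ones, up to renaming the colors. If they are on the vertices, there are more.

\begin{example}\label{ex:intro}
Let $W\subseteq\{a,b\}^\omega$ consist of the words with infinitely many $b$ but finitely many factors $bb$. Suppose that Eve owns a single vertex with two loops, colored $a$ and $b$. She wins by alternating between them, and she loses with both positional strategies. However, give priority $3$ to the pair $(b,b)$, priority $2$ to $(a,b)$ and $(b,a)$, and priority $1$ to $(a,a)$. A word is in $W$ exactly when the largest recurring priority of its consecutive pairs is even. In a vertex-colored arena each edge determines a pair of colors, so $W$ defines a parity game there, and positional strategies suffice.
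\end{example}

Berthon and Le Roux~\cite{BL26} proved that, with finitely many colors, all examples are of this kind. They also proved that it is enough to test \emph{hub-cycle} arenas, which are one-player arenas made of cycles glued at one vertex. The terms in their theorem are defined in Section~\ref{sec:def}.

\begin{mdframed}
\begin{theorem}[Berthon and Le Roux]\label{thm:main}
Let $\Gamma$ be a finite non-empty set and let $W\subseteq\Gamma^\omega$ be prefix-independent. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
  \item\label{c:hub} $W$ is positionally determined on vertex-colored hub-cycle arenas.
  \item\label{c:two} $W$ is positionally determined on vertex-colored two-player arenas.
  \item\label{c:pairs} $W$ is a generalized parity objective on pairs.
  \item\label{c:words} $W$ is a generalized parity objective on anchored words.
\end{enumerate}
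\end{theorem}
\end{mdframed}

Positional determinacy on all vertex-colored one-player arenas lies between \ref{c:hub} and \ref{c:two}, so it is equivalent too.

\medskip
\noindent\textbf{Contribution: }We give a new proof of Theorem~\ref{thm:main}. The difficult implication is \ref{c:hub}$\Rightarrow$\ref{c:pairs}. In~\cite{BL26} it takes fifteen lemmas and three stages. The first builds a total preorder of finite index on cycles, which gives \ref{c:words}. The second rearranges infinite words to show that the winner depends only on the set of recurring pairs. The third analyzes the Zielonka tree of the resulting Muller condition.

We replace all three stages by a direct search for the pair of highest priority. Suppose that no pair qualifies. Then every pair lies on a cycle won by Eve and on a cycle won by Adam. By nesting these cycles, either player can close any finite walk into a cycle that this player wins. If the players take turns doing so, they produce an infinite word that both of them win. This contradiction is Lemma~\ref{lem:decisive}. The characterization follows by removing the pair it provides and repeating.

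The only outside result used in the proof is the positional determinacy of parity games. As in~\cite{BL26}, it serves only for \ref{c:pairs}$\Rightarrow$\ref{c:two}.

\medskip
\noindent\textbf{Outline.} Section~\ref{sec:def} fixes the terminology and Section~\ref{sec:edge} recalls the edge-colored results. Section~\ref{sec:decisive} proves the main lemma, and Section~\ref{sec:pairs} deduces Theorem~\ref{thm:main}. Section~\ref{sec:remarks}, which is not needed for that theorem, treats infinite sets of colors. Section~\ref{sec:rel} traces the origin of each ingredient, and Section~\ref{sec:conclusion} concludes.

\section{Definitions}\label{sec:def}

We follow the terminology of~\cite{BL26}. Let $\Gamma$ be a non-empty set of colors. We write $\Gamma^*$, $\Gamma^+$ and $\Gamma^\omega$ for the sets of finite, non-empty finite and infinite words. An \textbf{objective} is a set $W\subseteq\Gamma^\omega$. Eve \textbf{wins} the words of $W$, and Adam wins the other infinite words. The objective is \textbf{prefix-independent} if every infinite word has the same winner as its suffixes.

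\begin{definition}[Arenas]
An \textbf{arena} is a directed graph without dead ends, each vertex of which is owned by Eve or by Adam. It may be infinite and infinitely branching. It is \textbf{vertex-colored} if each vertex carries a color, and \textbf{edge-colored} if each edge does; in the latter case parallel edges are allowed. It is \textbf{one-player} if one player owns every vertex. A \textbf{hub-cycle arena} is a strongly connected one-player arena in which at most one vertex has several outgoing edges.
\end{definition}

\begin{definition}[Positional determinacy]
A \textbf{play} is an infinite path, and its winner is the winner of its sequence of colors. A \textbf{strategy} of a player $X$ picks an outgoing edge after each finite path that ends in a vertex of $X$. It is \textbf{positional} if this edge depends only on the last vertex, and \textbf{winning from $v$} if $X$ wins all plays from $v$ that follow it. An objective is \textbf{positionally determined} on a class of arenas if, from each vertex of each arena in the class, some player has a positional winning strategy.
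\end{definition}

\begin{definition}[Parity objectives]
All priority functions below take finitely many values in $\N$. An objective $W$ is
\begin{itemize}
  \item a \textbf{generalized parity objective} if, for some priority function $p$ on $\Gamma$,
  \[ a_0a_1\cdots\in W \iff \limsup\nolimits_i p(a_i)\text{ is even}; \]
  \item a \textbf{generalized parity objective on pairs} if, for some priority function $p$ on $\Gamma^2$,
  \[ a_0a_1\cdots\in W \iff \limsup\nolimits_i p(a_i,a_{i+1})\text{ is even}; \]
  \item a \textbf{generalized parity objective on anchored words} if each color $a$ has a priority function $p_a$ on $a\Gamma^*$ such that, for all $x\in\Gamma^*$ and $u_0,u_1,\ldots\in a\Gamma^*$,
  \[ xu_0u_1\cdots\in W \iff \limsup\nolimits_i p_a(u_i)\text{ is even}. \]
\end{itemize}
\end{definition}

\section{Existing results on edge-colored games}\label{sec:edge}

We use the following classical theorem.

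\begin{theorem}[\cite{EJ91,Mos91,Zie98}]\label{thm:parity}
Every generalized parity objective is positionally determined on edge-colored arenas.
\end{theorem}

It is usually stated with priorities on vertices. To reduce to that form, subdivide each edge by a vertex carrying its priority, and give priority $0$ to the old vertices.

For prefix-independent objectives, the converse is the theorem of Colcombet and Niwi\'nski~\cite{CN06}. Kopczy\'nski~\cite{Kop08} showed that it only needs one-player arenas. We do not use this converse, and we reprove it in Section~\ref{sec:remarks}.

\section{Vertex-colored games: decisive pairs}\label{sec:decisive}

We view $\Gamma^2$ as the set of edges of the complete directed graph on $\Gamma$, loops included. A \textbf{walk} is a finite or infinite sequence of pairs of the form $(a_0,a_1)(a_1,a_2)\cdots$. It is a walk \textbf{over} $F\subseteq\Gamma^2$ if all its pairs are in $F$. We identify an infinite walk with the word $a_0a_1a_2\cdots$, so that it has a winner. A \textbf{cycle at $a$} is a non-empty finite walk from $a$ to $a$; it may repeat colors and pairs. The winner of a cycle $c$ is defined to be the winner of $c^\omega$.

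\begin{definition}[Mixing]
An objective \textbf{mixes well} if, whenever $c_0,c_1,\ldots$ are cycles at the same color that are all won by the same player, this player also wins $c_0c_1\cdots$.
\end{definition}

The next lemma is our only use of hypothesis \ref{c:hub}. It is also the starting point of~\cite{BL26}.

\begin{lemma}\label{lem:mix}
An objective that is positionally determined on vertex-colored hub-cycle arenas mixes well.
\end{lemma}

\begin{proof}
Let $c_0,c_1,\ldots$ be cycles at $a$ won by a player $X$. Take a vertex $h$ of color $a$. For each $i$, attach to $h$ a cycle of otherwise fresh vertices whose colors spell $c_i$. Give all vertices to the opponent of $X$. This is a hub-cycle arena. From $h$, a positional strategy of the opponent produces some $c_i^\omega$, and so loses. Hence $X$ has a winning strategy from $h$. As $X$ owns no vertex, $X$ wins every play from $h$, including the one that spells $c_0c_1\cdots$.
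\end{proof}

A prefix-independent objective that mixes well obeys two rules.
\begin{description}
  \item[Rotation.] If $xy$ is a cycle, then $yx$ is a cycle with the same winner, because $(xy)^\omega=x(yx)^\omega$.
  \item[Concatenation.] If a player wins two cycles $c,d$ at the same color, then this player wins $cd$, by mixing applied to $c,d,c,d,\ldots$
\end{description}

\begin{definition}[Decisive pairs]
Let $F\subseteq\Gamma^2$. A pair $e\in F$ is \textbf{decisive in $F$ for a player $X$} if $X$ wins every cycle over $F$ that starts with $e$. This holds vacuously if there is no such cycle.
\end{definition}

\begin{mdframed}
\begin{lemma}\label{lem:decisive}
Let $W$ be prefix-independent and mix well. Then every non-empty set $F\subseteq\Gamma^2$ contains a pair that is decisive in $F$ for some player.
\end{lemma}
\end{mdframed}

\begin{proof}
All walks in this proof are over $F$. Suppose that no pair is decisive. Then every pair of $F$ starts a cycle won by Eve and a cycle won by Adam.

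\smallskip
\emph{Step 1. For each player $X$ and each non-empty finite walk $x$, there is a non-empty walk $y$ such that $xy$ is a cycle won by $X$.}

We use induction on the length of $x$ (see Figure~\ref{fig:nest}). A single pair starts a cycle $c$ won by $X$, and is therefore a proper prefix of the cycle $cc$, which $X$ also wins. Now let $x=x'e$, where $e$ is a pair and $x'$ is non-empty. By induction, $X$ wins cycles $x'y$ and $ez$, with $y$ and $z$ non-empty. By rotation $X$ wins $yx'$, which is a cycle at the color where $x'$ ends and $e$ starts. By concatenation $X$ wins $(ez)(yx')$. By rotation again, $X$ wins $x'ezy=x(zy)$.

\smallskip
\emph{Step 2. Some infinite walk is won by both players.}

Let $x_0=(a,b)$ be any pair of $F$. Using Step~1, choose non-empty walks $x_1,x_2,\ldots$ in turn, so that $x_ix_{i+1}$ is a cycle won by Eve for even $i$ and by Adam for odd $i$. Then $x_i$ goes from $a$ to $b$ for even $i$, and from $b$ to $a$ for odd $i$. So Eve's cycles are all at $a$, and Adam's are all at $b$. By mixing,
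\[
\text{Eve wins }\ (x_0x_1)(x_2x_3)(x_4x_5)\cdots
\qquad\text{and}\qquad
\text{Adam wins }\ (x_1x_2)(x_3x_4)\cdots.
\]
The second walk is a suffix of the first, which contradicts prefix-independence.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[shorten >=1pt, node distance=2.5cm, auto]
  \node[state] (a0) {$a_0$};
  \node[state] (a1) [right of=a0] {$a_1$};
  \node[state] (a2) [right of=a1] {$a_2$};
  \node[state] (a3) [right of=a2] {$a_3$};
  \path[->] (a0) edge [bend left] node {$f_1$} (a1)
            (a1) edge [bend left] node {$f_2$} (a2)
            (a2) edge [bend left] node {$f_3$} (a3)
            (a3) edge [bend left, dashed] node {$z_3$} (a2)
            (a2) edge [bend left, dashed] node {$z_2$} (a1)
            (a1) edge [bend left, dashed] node {$z_1$} (a0);
\end{tikzpicture}
\caption{Step 1. A player who wins each cycle $f_iz_i$ also wins $f_1f_2f_3\,z_3z_2z_1$.}
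\label{fig:nest}
\end{figure}

\section{Vertex-colored games: parity on pairs}\label{sec:pairs}

We now apply Lemma~\ref{lem:decisive} repeatedly to obtain the priorities.

\begin{mdframed}
\begin{theorem}\label{thm:pairs}
Let $\Gamma$ be finite. If $W\subseteq\Gamma^\omega$ is prefix-independent and mixes well, then $W$ is a generalized parity objective on pairs.
\end{theorem}
\end{mdframed}

\begin{proof}
Let $n=|\Gamma|^2$. Starting from $\Gamma^2$, remove a decisive pair from the current set until nothing is left. This lists the pairs as $e_n,e_{n-1},\ldots,e_1$, where $e_i$ is decisive in $\{e_1,\ldots,e_i\}$ for some player $X_i$. Set
\[
p(e_i)=\begin{cases}2i&\text{if $X_i$ is Eve},\\ 2i+1&\text{if $X_i$ is Adam}.\end{cases}
\]
Consider an infinite walk, and let $i$ be the largest index such that $e_i$ occurs in it infinitely often. Its largest recurring priority is $p(e_i)$. Some suffix of the walk starts with $e_i$ and is over $\{e_1,\ldots,e_i\}$. Cut this suffix before each occurrence of $e_i$. The pieces are cycles over $\{e_1,\ldots,e_i\}$ that start with $e_i$, so $X_i$ wins all of them. By mixing and prefix-independence, $X_i$ wins the whole walk. Thus Eve wins it if and only if $p(e_i)$ is even.
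\end{proof}

\begin{example}
In Example~\ref{ex:intro}, the pair $(b,b)$ is decisive for Adam. Once it is removed, $(a,b)$ is decisive for Eve. Next, $(b,a)$ lies on no remaining cycle, so we may assign it to Eve. Finally, $(a,a)$ is decisive for Adam. The resulting priorities are $9$, $6$, $4$ and $3$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\ref{c:hub}$\Rightarrow$\ref{c:pairs}. Combine Lemma~\ref{lem:mix} and Theorem~\ref{thm:pairs}.

\ref{c:pairs}$\Rightarrow$\ref{c:two}. In a vertex-colored arena, label each edge with the priority of the pair of colors of its source and target. The resulting parity game has the same plays, with the same winners, so Theorem~\ref{thm:parity} applies.

\ref{c:two}$\Rightarrow$\ref{c:hub}. Hub-cycle arenas are arenas.

It remains to include \ref{c:words}. Identify a word $aa_1\cdots a_k\in a\Gamma^*$ with the cycle $(a,a_1)\cdots(a_k,a)$, and the word $a$ with the cycle $(a,a)$. This is a bijection between $a\Gamma^*$ and the cycles at $a$, and it respects finite and infinite concatenation.

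\ref{c:pairs}$\Rightarrow$\ref{c:words}. Let $p_a(c)$ be the largest priority of a pair in the cycle $c$. Then $\limsup_i p_a(c_i)$ is the largest priority that recurs in $c_0c_1\cdots$.

\ref{c:words}$\Rightarrow$\ref{c:pairs}. Eve wins a cycle $c$ at $a$ if and only if $p_a(c)$ is even. So if $c_0,c_1,\ldots$ are cycles at $a$ with the same winner, all the numbers $p_a(c_i)$ have the same parity, and so does their limit superior. Hence $W$ mixes well, and Theorem~\ref{thm:pairs} applies.
\end{proof}

\section{Additional remarks}\label{sec:remarks}

\textbf{Infinite alphabets: }The implication \ref{c:hub}$\Rightarrow$\ref{c:words} is proved in~\cite{BL26} for arbitrary $\Gamma$, and the Colcombet--Niwi\'nski theorem also allows infinitely many colors. Our method recovers both. The only change is to remove all the decisive letters of one player at once.

\begin{proposition}\label{prop:letters}
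Let $C$ be a non-empty set and let $L\subseteq C^\omega$ be prefix-independent. Say that a player wins $u\in C^+$ if this player wins $u^\omega$. Assume that every infinite concatenation of words of $C^+$ won by the same player is won by that player. Then $L$ is a generalized parity objective.
\end{proposition}

\begin{proof}
Regard the letters of $C$ as loops on a single vertex, so that the cycles are the words of $C^+$. The two rules and the proof of Lemma~\ref{lem:decisive} apply unchanged, with letters in place of pairs. Let $X_k$ be Eve for even $k$ and Adam for odd $k$. Put $F_0=C$, let $D_k$ be the set of letters that are decisive in $F_k$ for $X_k$, and put $F_{k+1}=F_k\setminus D_k$.

If $k\geq1$ and $F_k\neq\emptyset$, then $D_k\neq\emptyset$. Indeed, some letter $d$ is decisive in $F_k$; suppose that it is decisive for $X_{k-1}$. A cycle over $F_{k-1}$ starting with $d$ either is over $F_k$, or has a rotation that starts in $D_{k-1}$. In both cases $X_{k-1}$ wins it. So $d\in D_{k-1}$, contradicting $d\in F_k$.

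Suppose that no $F_k$ is empty, and pick $d_k\in D_k$ for each $k\geq 1$. Then $X_k$ wins $d_kd_{k+1}$. So Adam wins $(d_1d_2)(d_3d_4)\cdots$ and Eve wins its suffix $(d_2d_3)(d_4d_5)\cdots$, which is impossible.

Hence $F_{2m}=\emptyset$ for some $m$. Give priority $2m-k$ to the letters of $D_k$. Given an infinite word, let $k$ be least such that infinitely many of its positions carry a letter of $D_k$. Its largest recurring priority is $2m-k$. Some suffix splits into cycles over $F_k$ that start in $D_k$. So the winner is $X_k$, who is Eve exactly when $2m-k$ is even.
\end{proof}

\begin{corollary}\label{cor:infinite}
Let $\Gamma$ be any non-empty set and let $W\subseteq\Gamma^\omega$ be prefix-independent.
\begin{enumerate}
  \item \textup{(\cite{CN06,Kop08})} If $W$ is positionally determined on edge-colored hub-cycle arenas, then it is a generalized parity objective.
  \item \textup{(\cite{BL26})} If $W$ is positionally determined on vertex-colored hub-cycle arenas, then it is a generalized parity objective on anchored words.
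\end{enumerate}
\end{corollary}

\begin{proof}
For the first item, repeat the proof of Lemma~\ref{lem:mix} with the colors on the edges. The attached cycles may now spell arbitrary non-empty words, so Proposition~\ref{prop:letters} applies to $C=\Gamma$ and $L=W$.

For the second item, fix a color $a$. Let $C=a\Gamma^*$, and let $L\subseteq C^\omega$ consist of the sequences whose concatenation is in $W$. Then $L$ is prefix-independent. A word of $C^+$ concatenates to a cycle at $a$ with the same winner, so Lemma~\ref{lem:mix} gives the assumption of Proposition~\ref{prop:letters}. The resulting priority function is the required $p_a$.
\end{proof}

\noindent\textbf{Finiteness in Theorem~\ref{thm:main}: }Berthon and Le Roux showed that \ref{c:two} does not imply \ref{c:pairs} when $\Gamma=\N$. They used a theorem of Gr\"adel and Walukiewicz~\cite{GW06}: the set of words over $\N$ in which no number recurs, or the least recurring number is even, is positionally determined on vertex-colored arenas. A special case is enough. Let $W$ consist of the words in which some color recurs. It satisfies \ref{c:two}, as one sees by renaming $n$ to $2n+1$ and exchanging the players.

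Suppose that a priority function $p$ on pairs defined $W$. The largest priority of a pair of colors that are both at least $n$ is non-increasing in $n$, so it equals some constant $m$ for all $n\geq k$. For each $n\geq k$, choose $a_n,b_n\geq n$ with $p(a_n,b_n)=m$. The words $(a_kb_k)^\omega$ and $a_kb_ka_{k+1}b_{k+1}\cdots$ both have largest recurring priority $m$. Only the first is in $W$, a contradiction.

\section{Related works and future directions}\label{sec:rel}

Theorem~\ref{thm:main}, Lemma~\ref{lem:mix} and the relabeling used for \ref{c:pairs}$\Rightarrow$\ref{c:two} are from~\cite{BL26}. The mixing property and the device of bracketing one infinite word in two ways, which we use in Step~2, go back to~\cite{CN06,Kop08}. Rotating a cycle in order to splice another into it, as in Step~1, also belongs to that line of work. For instance, \cite{BL26} uses it to show that $u^nv_1\cdots v_n$ is winning when every $uv_i$ is. In~\cite{CN06,BL26} these devices serve to compare cycles with one another. What is new here, to our knowledge, is Lemma~\ref{lem:decisive}, which combines them to find the top priority without such comparisons.

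Building a parity condition from the top down, by deleting what already settles acceptance, is familiar from the work of Zielonka~\cite{Zie98} and of Boker, Kupferman and Steinitz~\cite{BKS10}. In those settings the winner is known in advance to depend only on the set of recurring colors or states. Lemma~\ref{lem:decisive} does not assume this, and so the Muller property becomes a consequence of Theorem~\ref{thm:pairs} instead of a step toward it.

Bouyer, Randour and Vandenhove~\cite{BRV23} proved a more general result. An objective that is prefix-independent and cycle-consistent relative to a finite memory structure is recognized by a parity automaton on that structure. Applied to the memory that stores the last color, this also yields Theorem~\ref{thm:pairs}. That route moves the difficulty into their theorem, whose proof constructs a domination order on cycles. The theorem of~\cite{CN06} has also been extended beyond prefix-independence by Casares and Ohlmann~\cite{CO26}, and its proof has been adapted to games of finite duration by \.Zyndul~\cite{Zyn26}.

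We do not settle the question, raised in~\cite{BL26}, of characterizing positional determinacy on vertex-colored arenas for infinite $\Gamma$. Lemma~\ref{lem:decisive} remains true there, but mixing says nothing about words in which no color recurs.

\section{Conclusion}\label{sec:conclusion}

Positional determinacy on hub-cycle arenas implies mixing. Mixing and prefix-independence force every non-empty set of pairs to contain a decisive one. When there are finitely many colors, the order in which decisive pairs are removed is a priority function, and the $1$-to-$2$-player lift then follows from the positional determinacy of parity games.

\end{document}
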